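# A short proof that matching requires exponential monotone circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalar, Göös, Riazanov, Sofronova and Sokolov proved that bipartite perfect matching requires monotone circuits of size $2^{n^{1/3-o(1)}}$. We give a short, self-contained proof. The robust sunflower lemma and the reduction to it are both replaced by one moment estimate for an explicit polynomial. The only tool is Bonami's inequality for even moments, whose proof takes a few lines and is included.

## 1. Introduction

We identify subgraphs of $K_{n,n}$ with their edge sets. A monotone circuit has input gates $x_e$, for edges $e$ of $K_{n,n}$, and $\wedge$ and $\vee$ gates of fan-in two. Its size is the number of gates. We count the input gates, which changes the size by at most $n^2$.

A *colouring* is a vector $\sigma\in\{-1,1\}^{2n}$ indexed by the vertices. Its graph of monochromatic edges is
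$$G_\sigma=\{uv\in K_{n,n}:\sigma_u=\sigma_v\}.$$

**Theorem 1.** *Let $k\ge2$ be even, let $q=k\lceil\log_2(2n^2)\rceil$, and suppose that $40kq^2\le n$. If a monotone circuit accepts every perfect matching of $K_{n,n}$ and rejects $G_\sigma$ for at least half of all colourings $\sigma$, then it has more than $2^k$ gates.*

Half of all colourings have an odd number of $+1$ vertices, and for these $G_\sigma$ has no perfect matching. Taking $k$ as large as possible gives the main theorem of [CGRSS].

**Corollary 2.** *Bipartite perfect matching requires monotone circuits of size*
$$2^{\Omega(n^{1/3}/\log^{2/3}n)}=2^{n^{1/3-o(1)}}.$$

### Previous results

Razborov [Raz85] proved the lower bound $n^{\Omega(\log n)}$ by his approximation method, using the same test inputs.

Cavalar, Göös, Riazanov, Sofronova and Sokolov [CGRSS] proved Corollary 2, with the same logarithmic factor. Their proof, also sketched in [Rao25], rests on a sunflower lemma for matchings. They pass to a "blocky" subfamily, apply the robust sunflower lemma [ALWZ, BCW] to its vertex sets, and handle edges that meet the core in one vertex by flipping colours. The robust sunflower lemma is used as a black box. Its own proof is an encoding argument iterated over many rounds of sampling (see [Rao25]).

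The best bound I know of is $2^{\Omega(\sqrt n)}$, due to Rao [Rao26], and is based on a new spread matching lemma. I do not recover that stronger bound. I have seen only the abstract and opening of [Rao26], so I make no line-by-line comparison with it.

### What is new

The contribution is the proof of Lemma 4, which says that a random colouring almost always makes some member of a spread family of matchings monochromatic. The normalised number of monochromatic members is a polynomial in $\sigma$. Spreadness bounds its coefficients directly, and Bonami's inequality then shows that it is rarely zero. No sunflower or spread lemma is invoked, and there are no blocks, encodings or rounds of sampling. Sections 2 and 3 contain the entire proof of Theorem 1 and assume nothing beyond Hölder's inequality.

The remaining ideas are known.

- Section 3 is a compact arrangement of the approximation method [Raz85, AB87]. It discards small sets of negative inputs as in [GGKS], and passes to a spread subfamily in the usual way [ALWZ].
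- Hypercontractivity was applied to parities along a random matching, in communication complexity, by Gavinsky, Kempe, Kerenidis, Raz and de Wolf [GKKRW].
- Cavalar, Fabris, Mukhopadhyay, Srinivasan and Yehudayoff [CFMSY] use high moments, estimated by counting intersection patterns, to prove sunflower lemmas for "pseudo-independent" distributions. The distribution of $G_\sigma$ is not of that kind, since three edges of a 4-cycle determine the fourth.

## 2. The moment estimate

For a set $V$ of coordinates write $\sigma^V=\prod_{v\in V}\sigma_v$. Write $\|f\|_q=(\mathbb E\,|f(\sigma)|^q)^{1/q}$, where $\sigma$ is uniform. The *density* of a set of colourings is its probability under the uniform distribution on all colourings.

**Lemma 3 (Bonami [Bon70]).** *If $q\ge2$ is even and $f=\sum_V a_V\sigma^V$ has real coefficients, then $\|f\|_q^2\le\sum_V q^{|V|}a_V^2$.*

*Proof.* We use induction on the number of variables. The claim is trivial for constants. Write $q=2m$ and $f=g+\sigma_1h$, where $g$ and $h$ do not depend on $\sigma_1$. Note that
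$$\binom{2m}{2i}=\binom mi\prod_{t=1}^i\frac{2m-2t+1}{2t-1}\le\binom mi q^i .$$
Odd powers of $\sigma_1$ average to zero, so by Hölder's inequality
$$\mathbb E f^q=\sum_{i=0}^m\binom{2m}{2i}\mathbb E\big[g^{2m-2i}h^{2i}\big]\le\sum_{i=0}^m\binom mi q^i\|g\|_q^{2m-2i}\|h\|_q^{2i}=\big(\|g\|_q^2+q\|h\|_q^2\big)^m .$$
Take $m$-th roots and apply the induction hypothesis to $g$ and $h$. ∎

**Lemma 4.** *Let $k\ge1$, let $q\ge2$ be even, and put $r=5kq^2$. Let $P$ be a random matching in $K_{n,n}$ with at most $k$ edges, such that*
$$\Pr[U\subseteq P]\le r^{-|U|}\quad\text{for every edge set }U.$$
*Then the colourings $\sigma$ for which $G_\sigma$ contains no matching in the support of $P$ have density at most $2^{-q}$.*

*Proof.* Let $V(U)$ denote the vertex set of a matching $U$, and define
$$f(\sigma)=\mathbb E_P\Big[\prod_{uv\in P}(1+\sigma_u\sigma_v)\Big]-1=\sum_{\text{matchings }U\neq\emptyset}\Pr[U\subseteq P]\,\sigma^{V(U)}.$$
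Let $a_V$ be the coefficient of $\sigma^V$ in $f$. It is zero unless $|V|=2j$ for some $j\ge1$. A set of $2j$ vertices is the vertex set of at most $j!$ matchings. Hence
$$0\le a_V\le \frac{j!}{r^{j}}\qquad\text{and}\qquad\sum_{|V|=2j}a_V=\mathbb E\binom{|P|}{j}\le\frac{k^j}{j!}.$$
Multiplying these bounds gives $\sum_{|V|=2j}a_V^2\le(k/r)^j$. By Lemma 3,
$$\|f\|_q^2\le\sum_{j\ge1}\Big(\frac{q^2k}{r}\Big)^j=\sum_{j\ge1}5^{-j}=\frac14 .$$
If $G_\sigma$ contains no matching in the support of $P$, then every product in the definition of $f$ vanishes, so $f(\sigma)=-1$. This has probability at most $\mathbb E f^q\le2^{-q}$. ∎

## 3. Proof of Theorem 1

Suppose that the circuit has at most $2^k$ gates. Put $r=5kq^2$, so that $r\le n/8$. Note that $q$ is even and $2^q\ge2^kn^{2k}$.

### Step 1: discard rare counterexamples

Start with the set $Y$ of all colourings $\sigma$ such that the circuit rejects $G_\sigma$. For a gate $g$ and a matching $K$, let
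$$Y(g,K)=\{\sigma\in Y:\ K\subseteq G_\sigma\text{ and }g(G_\sigma)=0\}.$$
As long as some $Y(g,K)$ with $|K|<k$ is nonempty and has density at most $2^{-q}$, delete its elements from $Y$.

Each pair $(g,K)$ is used at most once, since its set stays empty afterwards. There are at most $\sum_{j<k}n^{2j}<n^{2k}/2$ choices of $K$. So the total density deleted is less than $2^k\cdot(n^{2k}/2)\cdot2^{-q}\le1/2$, and **$Y$ remains nonempty**. From now on $Y$ denotes this final set.

Say that a matching $K$ *forces* $g$ if $Y(g,K)=\emptyset$. In other words, $g$ accepts every graph $G_\sigma$, with $\sigma\in Y$, that contains $K$. A *certificate* for $g$ is an inclusion-minimal matching that forces $g$.

### Step 2: there are few certificates

**Claim.** *For $1\le\ell\le k$, every gate $g$ has at most $r^\ell$ certificates of size $\ell$.*

Suppose that $g$ has more. Let $d(K)$ be the number of its size-$\ell$ certificates that contain the edge set $K$, and choose $K$ to maximise $r^{|K|}d(K)$. The maximum is at least $d(\emptyset)>r^\ell$, so $K$ is a proper subset of one of these certificates. Thus $|K|<k$ and $K$ does not force $g$. By Step 1, $Y(g,K)$ has density greater than $2^{-q}$.

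Choose $M$ uniformly among the size-$\ell$ certificates containing $K$. For every edge set $U$ disjoint from $K$, the choice of $K$ gives
$$\Pr[U\subseteq M\setminus K]=\frac{d(K\cup U)}{d(K)}\le r^{-|U|}.$$
For all other $U$ the probability is zero. So Lemma 4 applies to $P=M\setminus K$. It yields some $\sigma\in Y(g,K)$ and some certificate $M$ for $g$ with $M\setminus K\subseteq G_\sigma$. But then $\sigma\in Y(g,M)$, although $M$ forces $g$. This proves the claim.

### Step 3: follow one perfect matching through the circuit

Let $1\le \ell\le k$. Since $k\le n/2$, a uniformly random perfect matching contains a given matching of size $\ell$ with probability
$$\frac1{n(n-1)\cdots(n-\ell+1)}\le\Big(\frac2n\Big)^\ell.$$
By the claim, it contains a size-$\ell$ certificate for a given gate with probability at most $(2r/n)^\ell\le4^{-\ell}$. Now
$$2^k\sum_{\ell>k/2}4^{-\ell}+\sum_{\ell\ge1}4^{-\ell}=\frac13+\frac13<1.$$
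So there is a perfect matching $\pi$ that contains

- **(a)** no certificate, for any gate, of size in $(k/2,k]$, and
- **(b)** no certificate for the output gate of size in $[1,k]$.

We show by induction along the circuit that *every gate $g$ that accepts $\pi$ has a certificate of size at most $k/2$ inside $\pi$.* It is enough to find a subset of $\pi$ of size at most $k$ that forces $g$. Such a subset contains a certificate, and by (a) that certificate has size at most $k/2$.

- If $g=x_e$, take $\{e\}$.
- If $g=g_1\vee g_2$, then some $g_i$ accepts $\pi$. Take its certificate.
- If $g=g_1\wedge g_2$, then both $g_1$ and $g_2$ accept $\pi$. Take the union of their certificates.

The output gate accepts $\pi$, so it has such a certificate, and by (b) this certificate is empty. Thus the circuit accepts $G_\sigma$ for every $\sigma\in Y$. But $Y$ is nonempty, and the circuit rejects $G_\sigma$ for every $\sigma\in Y$. This contradiction proves Theorem 1. ∎

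## 4. Remarks

These remarks are not needed for the proof.

**Odd factor.** The odd factor function asks whether a graph has a spanning subgraph with all degrees odd. A perfect matching is such a subgraph. If $G_\sigma$ has one, then the number of $+1$ vertices is even, by the handshake lemma. So Theorem 1 gives the bound of Corollary 2 for odd factor too. This is the lower bound behind Theorems 2 and 3 of [CGRSS], the separations for $\mathsf L$ and $\mathsf{AC}^0$.

**Why the exponent is $1/3$.** The moment estimate in Lemma 4 needs $r=\Omega(kq^2)$. To see this, let $k\ge2$, let $q\ge8$ be even, and put $m=(k-1)q/2\ge 2k$. Let $P$ be a uniform $k$-edge matching in a fixed $K_{m,m}$. Then $\Pr[U\subseteq P]\le(4k/m^2)^{|U|}$, where $m^2/(4k)=\Omega(kq^2)$. However, $f=2^k-1$ whenever all $2m$ vertices have the same colour, so $\|f\|_q\ge2^{k-1-2m/q}=1$. Reaching Rao's exponent $1/2$ therefore takes more than a sharper estimate of this moment.
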